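# On the magnetic instability of fermions with singular gauge interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the static magnetic response of a two-dimensional Fermi gas coupled to a gauge field with propagator $(\gamma|\Omega|/k+\chi_0k^{1+x})^{-1}$. The first singular term appears at four loops, and we reduce the sum of all diagrams of this order to one integral with a sign-definite integrand. For $0<x\le1$ it adds a negative term $\propto q^{1+x/2}$ to the inverse static propagator. This exceeds the bare term at small $q$, so the accepted one-loop scaling is not self-consistent. The effect is controlled in several limits. The spin liquid ($x=1$), at large spin degeneracy $N$ or weak coupling, generates gauge flux spontaneously at a temperature parametrically above the non-Fermi-liquid scale. The fixed point of the small $x$ expansion is unstable. In the half-filled Landau level with Coulomb interaction ($x=0$), the relative correction vanishes as $\ln^{-5/2}(p_F/q)$ once Cooper logarithms are summed. A distant screening gate restores the instability, at a temperature which we calculate.

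## I. Introduction

Fermions in two dimensions coupled to a transverse gauge field describe both the spin liquid with a spinon Fermi surface [1] and the half-filled Landau level [2]. We study the model

$$H=\sum_{j=1}^N\int d^2r\,c_j^\dagger\frac{(-i\nabla-\mathbf a)^2-p_F^2}{2m}c_j+\frac12\sum_k\chi_0|k|^{1+x}|\mathbf a_k|^2 .\tag{1}$$

Here $x=1$ for the spin liquid and $x=0$ for the Landau level with unscreened Coulomb interaction. For $x=1$ we absorb the Landau diamagnetism $N/24\pi m$ into $\chi_0$. Short range interactions, including the screened scalar potential, are omitted. We write $v=p_F/m$ and $z=2+x$, and define the dimensionless coupling $g=v/(4\pi^2\chi_0p_F^x)$.

At one loop the propagators are

$$D(\Omega,k)=\frac{|k|}{\gamma|\Omega|+\chi_0|k|^z},\qquad \gamma=\frac{Np_F}{2\pi},\tag{2}$$

$$G^{-1}=i\,{\rm sgn}(\omega)E(\omega)-v(p-p_F),\qquad E(\omega)=|\omega|+\omega_0^{x/z}|\omega|^{2/z}.\tag{3}$$

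Quasiparticles disappear below $\omega_0$, which for $x=1$ is of order $g^2vp_F/N$.

Altshuler, Ioffe and Millis [3] argued that the scaling in (2) and (3) survives to all orders, and that long wavelength susceptibilities keep their Fermi liquid form. Refs. [4,5] reached similar conclusions. Lee [6] later showed that the $1/N$ expansion fails below $\omega_0$. Metlitski and Sachdev [7] found a fermion anomalous dimension at three loops, but no change in $z$. They also found a large finite correction to $\chi_0$, which led Mross *et al.* [8] to conjecture an instability at large $N$. The expansion in small $x$ [8,9] has been regarded as giving a stable fixed point.

Two four-loop calculations come closest to ours.

- Holder and Metzner [10] integrated one class of diagrams numerically at $x=1$. They reported a term $q^2\ln^5(\Lambda/q)$, with $\Lambda$ a cutoff, and left its meaning open.
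- Ye, Lee and Zou [11] found a term $|q|\ln^2(\Lambda/q)$ at $x=0$ and traced it to virtual Cooper pairs. They suggested that it may destabilize the marginal Fermi liquid, and found that the cutoff dependence disappears for $x>0$.

Our analysis builds on a known property of ordinary metals. Repulsion in the Cooper channel produces orbital paramagnetism [12]. In a clean two-dimensional gas the effect is of third order in the interaction, because a closed path needs three corners to enclose flux [13]. With the interaction (2) these triangles are long and thin and their contribution is more singular. It also renormalizes the field that mediates the interaction.

Section II derives a formula for this contribution, Eq. (9), for any $N$, $x$ and $T$. Section III applies it to the spin liquid, where the magnetic stiffness vanishes at $T_c\sim vp_F/N$ for large $N$ and at $T_c\sim g^{8/5}vp_F$ for small $g$. Sections IV and V treat small $x$ and the half-filled Landau level. Section VI shows that at $T=0$, to four loops,

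$$D^{-1}(0,q)=\chi_0q^{1+x}-C\,\omega_0^{-x/2}(vq)^{1+x/2},\qquad C>0 .\tag{4}$$

For $x=1$ the new term is $-q^{3/2}$. The same power is known to destabilize the ferromagnetic quantum critical point [14], where it arises from spin rather than orbital motion. Section VII is a conclusion.

The four-loop term is evaluated analytically and its convergence is proved. Higher orders are estimated by power counting or summed to leading logarithmic accuracy.

## II. Free energy in a static field

In this section we express the singular part of the free energy as a sum over triangles with positive weights.

Let $f[b]$ be the free energy per unit area at a fixed average static field $b(\mathbf r)$. It is the sum of one-particle-irreducible vacuum diagrams in this background. For a weak field of wavevector $q$ we write $f=\frac12\chi(q)\langle b^2\rangle$, so that $D^{-1}(0,q)=q^2\chi(q)$. The bare stiffness is $\chi_0q^{x-1}$.

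The singular diagrams involve two antipodal patches $\sigma=\pm$ of the Fermi surface [3,4,7]. Let $s$ be the coordinate along their Fermi velocity and $y$ the transverse coordinate. A diagram extends much further in $s$ than in $y$. We therefore keep an arbitrary dependence of $b$ on $s$ and neglect its variation across the diagram. With background potential $A_s=-b(s)y$, the fermion operators are

$$\mathcal L_\sigma=\partial_\tau+v\Big[-i\sigma\partial_s-\frac{\partial_y^2}{2p_F}+\sigma b(s)y-\sigma a\Big],\tag{5}$$

where $a$ is the fluctuating field.

The background is a uniform force, which can be removed by passing to an accelerated frame. Choose $\xi(s)$ with $p_F\xi''=-b$ and substitute

$$\psi_\sigma(s,y)=\exp\Big[ip_F\xi'y-\frac{i\sigma p_F}{2}\int^s\xi'^2\Big]\,\tilde\psi_\sigma(s,y-\sigma\xi).\tag{6}$$

Then $\tilde\psi_\sigma$ is governed by (5) with $b=0$ and with $a$ replaced by

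$$a^\sigma(\tau,s,y)=a\big(\tau,s,y+\sigma\xi(s)\big).$$

Integrating out the fermions gives the action $W_+[a^+]+W_-[a^-]$, where $W_\sigma$ are the zero-field functionals.

In the patch theory the propagator (2) depends only on the transverse momentum, so it is proportional to $\delta(s-s')$. The Gaussian weight of $a$ is thus invariant under any $s$-dependent shift of $y$. This has two consequences.

1. Self-energy insertions are unchanged in the accelerated frame, so we may use (3).
2. Suppose all fermion loops with three or more vertices in a diagram belong to the same patch. Then $\xi$ can be shifted away, and the diagram does not depend on $b$.

A field-dependent diagram therefore needs such a loop on each patch, and hence at least three gauge lines. The only irreducible vacuum diagram with exactly three has two three-vertex loops joined to each other. Its second derivative in $b$ generates all the four-loop polarization diagrams that survive.

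Let $w[a]$ be the cubic term of $W_+$. At $a=b=0$ the operator $\mathcal L_-$ is the complex conjugate of $\mathcal L_+$, while the couplings to $a$ have opposite signs. The cubic term of $W_-$ is therefore $-w[a]^*$, and the second cumulant contributes $+T\langle w[a^+]w[a^-]^*\rangle$ to the free energy.

We calculate this average in Appendix A. The three vertices lie at $s_1$, $s_1+tL$ and $s_1+L$, with $0<t<1$. They carry transverse momenta $(1-t)K$, $-K$ and $tK$. The corresponding classical path is a triangle with height, area and recoil phase

$$h_0=\frac{Kt(1-t)L}{p_F},\qquad A=\frac{h_0L}{2},\qquad \varphi=\frac{Kh_0}{2}.\tag{7}$$

The frequency sum around each fermion loop is

$$M=T\!\!\sum_{0<\omega<\min(\Omega,\Omega')}\!\!\exp\Big\{-\frac Lv\big[E(\omega)+tE(\Omega-\omega)+(1-t)E(\Omega'-\omega)\big]\Big\}.\tag{8}$$

The field enters only through a factor $\cos2\Phi$, where $\Phi$ is the flux through the triangle. Subtracting the value at $b=0$ gives

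$$\boxed{\begin{aligned}\delta f&=-\int d\mu\;\langle\sin^2\Phi\rangle,\\ d\mu&=\frac{2N^2p_F^2}{\pi^2}\,\sin^2\!\varphi\;T^2\!\!\sum_{\Omega,\Omega'>0}\!M^2\,\mathcal D\;dK\,dL\,dt,\\ \mathcal D&=D\big(\Omega,(1-t)K\big)\,D(\Omega-\Omega',K)\,D(\Omega',tK).\end{aligned}}\tag{9}$$

Here $K,L>0$, and the brackets average over the position and orientation $\vartheta$ of the triangle. The formula holds for $K\ll p_F$ and $qh_0\ll1$. Since $d\mu\ge0$, this term favors a nonzero field.

Let $h(s)$ be the width of the triangle at $s$, and $\hat h$ its Fourier transform. Expanding (9) to second order in $b$, we find

$$\delta\chi(q)=-2\int d\mu\,\big\langle|\hat h(q\cos\vartheta)|^2\big\rangle,\qquad \langle|\hat h|^2\rangle\simeq\begin{cases}A^2,&qL\ll1,\\ 2h_0^2L/3q,&qL\gg1.\end{cases}\tag{10}$$

The second limit follows from Parseval's identity and $\int h^2ds=h_0^2L/3$.

For a scalar field, such as the Ising-nematic order parameter, the last two terms of (5) carry no factor $\sigma$. Both patches then require the same shift, and the background drops out to all orders. The singularity studied here is therefore absent from the nematic propagator.

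## III. Large $N$ and weak coupling limits

We now show that for $x=1$ the stiffness vanishes at a temperature where perturbation theory still applies.

At $T\gg\omega_0$ we may put $E=|\omega|$. Write

$$\Omega=2\pi Tn,\qquad \Omega'=2\pi Tn',\qquad \lambda=\frac{2\pi TL}{v},\qquad \bar n=tn+(1-t)n'.$$

Then $M=T\min(n,n')e^{-\lambda\bar n}$, and

$$\delta\chi(0)=-\frac{N^2T^4}{\pi^2}\sum_{n,n'\ge1}\min(n,n')^2\int dt\,t^2(1-t)^2\int dL\,L^4e^{-2\lambda\bar n}\int dK\,K^2\sin^2\!\varphi\;\mathcal D .\tag{11}$$

There are two momentum scales. Landau damping matters below $K_T=(\gamma T/\chi_0)^{1/3}$, and $\varphi$ is small below $K_\varphi=(p_FT/v)^{1/2}$.

**Large $N$.** We take $N\to\infty$ with $Ng$ fixed, so that $\chi_0\propto N$ like the Landau term. At $T\sim vp_F/N$ we have $K_T^2/K_\varphi^2\sim N^{1/3}$, so $\sin^2\varphi$ averages to $1/2$. The $L$ integral is then $24(v/4\pi T\bar n)^5$. The substitution $\zeta=\chi_0K^3/2\pi T\gamma$ gives

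$$\int dK\,K^2\mathcal D=\frac{t(1-t)\,U}{6\pi T\gamma\chi_0^2},\qquad U=\int_0^\infty\frac{\zeta\,d\zeta}{[n+(1-t)^3\zeta]\,[|n-n'|+\zeta]\,[n'+t^3\zeta]}.$$

Hence

$$\frac{\delta\chi(0)}{\chi_0}=-\frac{I}{4\pi}Ng^3\Big(\frac{vp_F}{T}\Big)^2,\qquad I=\sum_{n,n'\ge1}\min(n,n')^2\int_0^1dt\,\frac{t^3(1-t)^3}{\bar n^5}\,U .\tag{12}$$

The constant $I$ is positive and finite. The Schwarz inequality gives $U\le[nn't^3(1-t)^3]^{-1/2}$, and

$$\int_0^1 dt\,\frac{[t(1-t)]^{3/2}}{\bar n^{5}}=\frac{3\pi}{128}(nn')^{-5/2}.$$

With $\min(n,n')^2\le nn'$ this yields $I\le(3\pi/128)(\pi^2/6)^2$. The same absolute convergence justifies the averaging of $\sin^2\varphi$. The stiffness vanishes at

$$T_c=vp_F\Big(\frac{INg^3}{4\pi}\Big)^{1/2}\sim\frac{vp_F}{N}\sim N^2\omega_0 .\tag{13}$$

**Weak coupling.** Now let $g\to0$ at fixed $N$, for example $N=2$. At the relevant temperatures $K_T\ll K_\varphi$, so the gauge propagators take their static form and $\mathcal D=[\chi_0^3K^6t^2(1-t)^2]^{-1}$. The momentum integral is

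$$\int_0^\infty \frac{dK}{K^{4}}\sin^2\beta K^2=\frac{2\sqrt\pi}{3}\beta^{3/2},\qquad \beta=\frac{t(1-t)L}{2p_F}.$$

Put $\lambda_1=t\lambda$ and $\lambda_2=(1-t)\lambda$. Writing $\min(n,n')^2=\sum_{j\le\min(n,n')}(2j-1)$, we obtain

$$\sum_{n,n'\ge1}\min(n,n')^2e^{-2\lambda\bar n}=\frac S8,\qquad S=\frac{\cosh\lambda}{\sinh^2\!\lambda\,\sinh\lambda_1\sinh\lambda_2}.\tag{14}$$

The remaining integral is one of the constants

$$J_p=\int_0^\infty\!\!\int_0^\infty d\lambda_1d\lambda_2\,(\lambda_1\lambda_2\lambda)^p\,S ,$$

which are finite for $p\ge1$. The result is

$$\frac{\delta\chi(0)}{\chi_0}=-\frac{J_{3/2}}{12}N^2g^4\Big(\frac{vp_F}{T}\Big)^{5/2},\qquad T_c=vp_F\Big(\frac{J_{3/2}N^2g^4}{12}\Big)^{2/5}.\tag{15}$$

Again the ratio $T_c/\omega_0\propto g^{-2/5}$ is large. Appendix B shows that in both limits the omitted diagrams are small at $T\sim T_c$.

**The transition.** For any slowly varying field,

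$$\langle\sin^2\Phi\rangle\le\langle\Phi^2\rangle\le A^2\langle b^2\rangle .$$

Thus $f\ge\frac12\chi(0)\langle b^2\rangle$, and $b=0$ is the minimum above $T_c$. For a uniform field,

$$f=\tfrac12\chi(0)\,b^2+\tfrac13b^4\int d\mu\,A^4+\dots$$

The quartic term is positive. At this order the transition is therefore continuous, with $b\propto\pm(T_c-T)^{1/2}$, and it breaks time reversal and parity. Polchinski [4] noted that a negative stiffness would have this consequence, and found one near a van Hove singularity. Here it occurs for a circular Fermi surface.

## IV. Small $x$ limit

We next examine the non-Fermi-liquid regime itself, taking $x\ll1$ at fixed $N$. The renormalized velocity $v_*=v\omega/E(\omega)$ then varies slowly with the typical transverse momentum $k$ at frequency $\omega$. The one-loop self-energy gives [8,9]

$$\frac1{v_*}=\frac1v+\frac1{2\pi^2\chi_0}\int_k^{p_F}\frac{dk'}{k'^{1+x}},\qquad \alpha\equiv\frac{v_*}{2\pi^2\chi_0k^x},\qquad \frac{d\alpha}{d\ln k}=\alpha(\alpha-x).\tag{16}$$

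The fixed point is $\alpha=x$.

For a triangle of length $L$, these quantities are taken at $k_L=(p_F/L)^{1/2}$. The main contribution comes from $K\gg k_L$, where $D$ is static and $\sin^2\varphi\to1/2$. Using (14) with $v\to v_*$, we find

$$d\mu=\pi^4N^2p_F^2\,\frac{\alpha^3}{v_*^3}\,\frac{T^4S\,dK\,dL\,dt}{K^3\,t(1-t)}\;\xrightarrow{\,T\to0\,}\;\frac{N^2p_F^2\,v_*\alpha^3\,dK\,dL\,dt}{16K^3L^4t^2(1-t)^2}.\tag{17}$$

With the second limit in (10), the integrand becomes independent of $t$:

$$q^2\delta\chi=-\frac{N^2q}{12}\int\frac{dL}{L}\int_{k_L}^{k_L^2/q}\frac{dK}{K}\,v_*\alpha^3 .\tag{18}$$

The upper limit expresses $qh_0<1$. Together with $qL>1$, it restricts the $L$ integral to $q<k_L<\sqrt{p_Fq}$.

**A check.** Ref. [11] considers one pair of parabolic patches with $K<\Lambda$. There the orientation integral is unbounded, so the condition $qL>1$ is absent. At $x=0$ and constant $v_*=1$, Eq. (18) gives

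$$q^2\delta\chi=-\frac{N^2\alpha^3}{24}\,q\ln^2\frac\Lambda q .$$

In their notation $\chi_0=N/e^2$ and $\alpha=e^2/2\pi^2N$. This reproduces their Eq. (3), including the coefficient.

For $x>0$ and constant $v_*$ we have $\alpha^3\propto K^{-3x}$. Eq. (18) then gives $-N^2\alpha^3q/108x^2$, which is the double pole in their Eq. (5). At the fixed point, however, $v_*\alpha^3\propto k^x$ increases with momentum. This reverses their conclusion that large momenta are unimportant for $x>0$.

**Cooper logarithms.** Eq. (18) is not yet the leading term in $\alpha$. Each side of the triangle is a Cooper pair, which can exchange softer gauge quanta. These ladder rungs produce double logarithms, which we sum by the method of Refs. [15,16].

After integration over the longitudinal momentum, one rung contributes

$$-\int\frac{d\omega'\,dk}{(2\pi)^2}\,\frac{vD}{2E(\omega')}=-\alpha\int_{\omega'>0}\frac{d\omega'}{\omega'}\int_{k>0}\frac{dk}{k}.$$

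The momentum runs from $\max(k_\omega,k_{\omega'})$ to $K$, where $k_\omega\propto\omega^{1/2}$. The frequency integral is cut off from below at $v_*/L$. Put $\rho=\ln(K/k_\omega)$ and $\rho_L=\ln(K/k_L)$. The factor attached to each end of each side then obeys

$$Y(\rho)=1-2\alpha\int_0^{\rho_L}d\rho'\,\min(\rho,\rho')\,Y(\rho').$$

Differentiating twice gives $Y''=2\alpha Y$, with $Y(0)=1$ and $Y'(\rho_L)=0$. Hence

$$Y(\rho_L)=\frac1{\cosh(\sqrt{2\alpha}\,\rho_L)}.\tag{19}$$

A triangle has six such factors, so the $K$ integral becomes

$$\int\frac{dK}{K}\,Y^6=\frac{8}{15\sqrt{2\alpha}}.\tag{20}$$

The remaining corrections are of relative order $\sqrt\alpha$, up to logarithms of $\alpha$ (Appendix B). Substitute (20) in (18), and use $|dL/L|=2\,dk/k$ and $v_*=2\pi^2\chi_0\alpha k^x$. For $\ln(p_F/q)\gg\alpha^{-1/2}$ this gives

$$\frac{\chi(q)}{\chi_0q^{x-1}}=1-cN^2\int_q^{\sqrt{p_Fq}}\frac{dk}{k}\Big(\frac kq\Big)^x\alpha(k)^{7/2},\qquad c=\frac{4\sqrt2\,\pi^2}{45}.\tag{21}$$

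At the fixed point,

$$\frac{\chi(q)}{\chi_0q^{x-1}}=1-cN^2x^{5/2}\Big[\Big(\frac{p_F}{q}\Big)^{x/2}-1\Big].\tag{22}$$

This result stays valid when the correction is of order one, that is, when $(p_F/q)^{x/2}\sim x^{-5/2}$. The integral (21) is dominated by internal lines with $k\sim\sqrt{p_Fq}$. By (22), their own stiffness has changed only by a fraction of order $x^{5/4}$. Lines whose stiffness has changed by a finite factor have $(k/q)^x=O(1)$, and contribute only $O(x^{5/2})$ to (21).

As $x\to0$ we can therefore follow the stiffness down to any fixed fraction of its bare value. It extrapolates to zero at a wavevector $q_*$ given by

$$(q_*/p_F)^{x/2}\simeq cN^2x^{5/2}.$$

The fixed point of Refs. [8,9] thus describes a long but finite range of scales.

## V. Half-filled Landau level

Here $N=1$, and the Chern–Simons constraint ties the field to the density, $|b|=4\pi|\delta n|$. In the notation of Ref. [3] the bare stiffness is $u/(q+\kappa)$. The constant is $u=e^2/8\pi\hat\epsilon$, with $\hat\epsilon$ the dielectric constant, and $\kappa^{-1}$ is the screening length. We assume that the composite fermions do not pair.

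Without screening, $x=0$ and $\chi_0=u$. Eq. (16) gives $\alpha\simeq1/\ln(p_F/k)$, and (21) becomes

$$\frac{q\,\chi(q)}{u}=1-\frac{2c}{5}\,\frac{4\sqrt2-1}{\ln^{5/2}(p_F/q)} .\tag{23}$$

The correction vanishes as $q\to0$. Once the ladder is summed and the coupling is allowed to run, the virtual pairs of Ref. [11] do not destabilize the weakly coupled marginal Fermi liquid.

Now add a distant gate, $\kappa\ll p_F$. The bare uniform stiffness becomes finite and equal to $u/\kappa$, while the internal gauge lines remain unscreened. Eqs. (10), (17) and (20) give

$$\delta\chi(0)=-\frac{\sqrt2\,J_1}{240\pi}\,\alpha^{5/2}\,\frac{v_*^2}{T}.$$

Integrating the series (14) term by term,

$$J_1=\frac12\sum_{n,n'}\min(n,n')^2\,\frac{n+n'}{(nn')^3}=\zeta(3)+\sum_{n>n'}\Big(\frac1{n^2n'}+\frac1{n^3}\Big)=\zeta(2)+\zeta(3).$$

Here $\zeta$ is the Riemann function, and we used Euler's sum $\sum_{n>n'}1/(n^2n')=\zeta(3)$. The total stiffness therefore vanishes at

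$$T_c=\frac{\sqrt2\,\pi^3}{60}\,[\zeta(2)+\zeta(3)]\;u\kappa\,\alpha^{9/2},\qquad \alpha\simeq\frac2{\ln(p_F/\kappa)} .\tag{24}$$

At this temperature $k_L\sim\sqrt{p_F\kappa}\,\alpha^{7/4}\gg\kappa$. This confirms the use of unscreened internal lines and fixes the value of $\alpha$.

Below $T_c$ the inverse compressibility is negative even with the charging energy of the gate included, so the uniform liquid is unstable to long wavelength density variations. The small parameter is $1/\ln(p_F/\kappa)$, and no continuation in $N$ or $x$ is needed.

## VI. Scaling

We now derive Eq. (4) for all $0<x\le1$ and explain why earlier scaling arguments missed it. Set $T=0$ and keep only the singular term of $E$. Consider the transformation

$$L\to\eta L,\qquad K\to\eta^{-1/2}K,\qquad \Omega\to\eta^{-z/2}\Omega .$$

It leaves $\varphi$ and the exponent in (8) unchanged, while $d\mu\to\eta^{-1-z/2}d\mu$ and $A\to\eta^{3/2}A$. Integrating over everything except $L$ therefore gives

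$$\int_{K,t}d\mu\,A^{2j}=c_j\,L^{3j-1-z/2}\,\frac{dL}{L},\qquad j=0,1.\tag{25}$$

Appendix C proves that $0<c_j<\infty$.

Since $|\hat h(Q)|\le A\min(1,4/|Q|L)$, the angular average in (10) is at most a constant times $A^2\min(1,1/qL)$. The $L$ integral then converges at both ends for $2<z<4$. It follows that $\delta\chi\propto-q^{z/2-2}$ with a finite, nonzero coefficient. Restoring units gives (4), where $C$ depends only on $N$ and $x$.

The dominant triangles have $L\sim1/q$ and $K\sim\sqrt{p_Fq}$. Both $K/p_F$ and $qh_0$ are of order $\sqrt{q/p_F}$, so the approximations of Section II become exact as $q\to0$.

For a uniform field, the bound $\sin^2\Phi\le\min(1,b^2A^2)$ and (25) show in the same way that

$$\delta f=-C'|b|^{(2+z)/3},\qquad 0<C'<\infty .\tag{26}$$

For the spin liquid this is $-|b|^{5/3}$, which outweighs $\chi_0b^2/2$ at small $b$.

The usual analysis takes the external wavevector to scale like the internal momentum $K$. It then finds a correction $q^{1+x}$, of the same order as the bare term. But a static field also acts on all the other patches of the Fermi surface. For them $q$ is a longitudinal momentum, which scales as $K^2/p_F$. Their total contribution is larger by $(p_F/q)^{x/2}$, and the shift symmetry of Section II hides it below four loops.

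If only one pair of parabolic patches is kept, the second limit in (10) applies at all $L$. Eq. (25) then gives a power divergence $-\Lambda^x|q|$. This has the sign found in Ref. [10], although not the logarithmic form inferred there from numerical data. Those authors traced their excess divergence to the independence of $D$ of the longitudinal momentum. The same property is responsible for our free integral over orientations.

## VII. Conclusion

The one-loop gauge propagator is not preserved by higher orders when $x>0$. Antipodal fermions repel each other, and virtual pairs that travel around closed triangles raise the energy. A magnetic field dephases these paths and recovers part of that cost. The triangles lengthen as the temperature falls, until the gain exceeds the bare field energy.

We have established the resulting instability in four limits with a small parameter: large $N$, weak coupling, small $x$, and the half-filled Landau level with a distant gate. For the unscreened Coulomb interaction the correction is asymptotically negligible.

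Two questions remain open.

- For $x=1$, $N=2$ and $g\sim1$ there is no small parameter. Higher orders contribute to the coefficient of $q^{3/2}$, and we know its sign only at four loops. One-loop scaling could survive there only if their sum vanished.
- We have not determined the ground state that replaces the uniform liquid.

The exponents of Ref. [3], including those at $2p_F$, can still apply at intermediate energies when the instability scale lies below $\omega_0$. We have also assumed a clean system. Impurity scattering will cut off the longest triangles and weaken the effect.

## Appendix A: The three-vertex loop

At $a=b=0$ the inverse of the dressed operator $\mathcal L_+$ is

$$\mathcal G(\omega;s)=\frac iv\,{\rm sgn}(\omega)\,\theta(\omega s)\,e^{-E(\omega)|s|/v}\,e^{-i\hat p^2s/2p_F},\qquad \hat p=-i\partial_y .$$

The cubic term is $w=\frac13Nv^3\,{\rm Tr}(\mathcal Ga)^3$. Order the vertices as $s_1<s_2<s_3$, with frequencies $\Omega_j$ and transverse momenta $k_j$. This cancels the factor $1/3$ and leaves two orientations of the loop.

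Positive frequencies propagate only forward in $s$, and negative ones only backward. In the orientation $1\to2\to3\to1$, the three lines must therefore have frequencies

$$\Omega-\omega>0,\qquad \Omega'-\omega>0,\qquad -\omega<0,$$

where $\Omega=\Omega_1$ and $\Omega'=-\Omega_3$. Their sum gives $iM/v^3$. The opposite orientation reverses all three frequencies and gives $-iM/v^3$.

The transverse evolution turns each vertex into $V_j=\exp[ik_j(y+\hat ps_j/p_F)]$. The Baker–Hausdorff formula gives

$${\rm Tr}\,V_3V_2V_1=2\pi\delta\Big(\sum k_j\Big)\,e^{i\varphi'}\int\frac{dp}{2\pi}\,e^{ip\sum k_js_j/p_F},\qquad \varphi'=\frac{k_1k_2(s_2-s_1)}{2p_F}.$$

The reversed product has $e^{-i\varphi'}$. Hence

$$w=-2N\,T^2\!\!\sum_{\Omega,\Omega'>0}\int\frac{dk_1dk_3}{(2\pi)^2}\int_{s_1<s_2<s_3}\!\!d^3s\;\,p_F\,\delta\Big(\sum k_js_j\Big)\,M\sin\varphi'\;a_1a_2a_3 .\tag{A1}$$

The delta function imposes $k_1=(1-t)K$ and $k_3=tK$, where $K=k_1+k_3$. Thus $\varphi'=-\varphi$, and

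$$d^3s\,dk_1dk_3\,\delta\Big(\sum k_js_j\Big)=ds_1\,dL\,dt\,dK .$$

In $\langle w[a^+]w[a^-]^*\rangle$ each gauge line joins points with equal $s$, so the ordering allows only one contraction. The shifts produce the factor $\exp[2i\sum k_j\xi(s_j)]$. The triangle profile satisfies $p_Fh''=\sum k_j\delta(s-s_j)$, and two integrations by parts give

$$\sum_jk_j\xi(s_j)=p_F\int h\,\xi''\,ds=-\int h\,b\,ds=-\Phi .$$

Each of the two loops contains a transverse momentum integral. One of them enforces the delta function. The other is then free: it specifies the position of the patches on the Fermi surface. It equals $p_F\int_0^\pi d\vartheta/2\pi$, since each antipodal pair is counted once. The integral over $s_1$ and the redundant factor $2\pi\delta(\sum k_j)$ give the area of the system. Therefore

$$f^{(4)}=\frac{4N^2p_F^2}{(2\pi)^3}\int_0^\pi\! d\vartheta\int_{-\infty}^\infty\! dK\int dL\,dt\;T^2\sum_{\Omega,\Omega'>0}M^2\mathcal D\,\sin^2\!\varphi\;\overline{e^{-2i\Phi}},$$

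where the bar denotes the average over position. Adding the two signs of $K$ and using $\cos2\Phi-1=-2\sin^2\Phi$ gives (9).

## Appendix B: Higher order diagrams

**The limits of Section III.** Fermion propagators decay over the length $\ell=v/T$. By the rules of Appendix A:

- a gauge line of momentum $k$ and frequency of order $T$ gives a factor $\alpha_k=vkD$;
- a fermion loop gives $N/\varphi_k$, with $\varphi_k=k^2\ell/p_F$, from its spin sum and its two delta functions.

A diagram with $n$ gauge lines and $l$ loops of three or more vertices is thus at most of order $Tk^2\alpha_k^n(N/\varphi_k)^l$.

For nonzero frequency, Eq. (2) implies both $\alpha_k\lesssim\varphi_k/N$ and $\alpha_k\lesssim(\omega_0/T)^{1/3}$. Relative to (9), the diagram is therefore at most of order $\alpha_k^{\,n-l-1}$. Since $n\ge3l/2$, every other field-dependent diagram has $n-l\ge2$. At $T_c$ the expansion parameter $(\omega_0/T)^{1/3}$ is $N^{-2/3}$ or $g^{2/15}$ in the two limits. The proliferation of diagrams found in Ref. [6] sets in only when this parameter reaches unity.

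Zero-frequency lines are singular at small $k$. In a closed diagram, however, a static field acts through the enclosed flux, as in Ref. [17]. Thermal fluctuations give $\langle\Phi^2\rangle=TA/\chi_0$. At $T_c$ this is of order $N^{-1/3}$ or $g^{1/5}$.

The modes with $k\lesssim1/\ell$ soften near $T_c$. They add

$$\langle\Phi^2\rangle\sim\frac{TA^2}{\chi_0\ell^2}\ln\frac{T_c}{|T-T_c|},$$

with a prefactor $N^{-2/3}$ or $g$. Critical fluctuations are thus confined to a narrow interval around $T_c$.

Finally, corrections to the patch approximation allow lower order diagrams to depend on $b$. At weak coupling these diagrams are larger by at most $g^{-2/5}$, but the corrections cost at least $K/p_F\sim g^{4/5}$. At large $N$ the only larger diagram is the ring of polarization bubbles. A bubble changes by a relative amount $(b/kp_F)^2$, so the ring gives $\delta\chi\sim1/m\sim\chi_0/N$.

**The limits of Sections IV and V.** The integral (20) is dominated by $\rho_L\sim\alpha^{-1/2}$. Three kinds of term were dropped.

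1. *Single logarithms.* These come from non-ladder corrections and from the variation of $v_*$ and $\alpha$ between $k_L$ and $K$. They are of relative order $\alpha\rho_L\sim\sqrt\alpha$.
2. *Polygons with more long sides.* An extra corner with momentum of order $K$ costs $\alpha$. A softer corner costs the dressed amplitude $\alpha\int d\rho\,\cosh^{-2}(\sqrt{2\alpha}\rho)\le\sqrt{\alpha/2}$.
3. *The lower end of the $K$ integral.* Here recoil and Landau damping matter. The two scales differ by a power of $N\alpha$, so this region has logarithmic width $O(|\ln\alpha|)$, compared with the total width $\alpha^{-1/2}$.

Triangles with one very soft corner correspond to $t\to0$ or $t\to1$. They give no further logarithm, because the integrand of (18) is independent of $t$.

## Appendix C: Convergence

We prove that the constants in (25) are finite for $2<z<4$. They are positive because the integrand is. Set $L=1$ and suppress constant factors. The symmetry $(t,\Omega)\leftrightarrow(1-t,\Omega')$ allows us to take $t\le1/2$.

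The function $E$ is subadditive, so the bracket in (8) is at least $tE(\Omega)+(1-t)E(\Omega')$. Hence, for some $d>0$,

$$M^2\lesssim\Omega'^2\,e^{-d\Omega'^{2/z}}\,e^{-dt\Omega^{2/z}} .$$

Uniformly in $\Omega'$,

$$\int d\Omega\,e^{-dt\Omega^{2/z}}D\big(\Omega,(1-t)K\big)D(\Omega-\Omega',K)\lesssim\min\big(K^{2-z},\;t^{-z/2}K^{2-2z}\big).\tag{C1}$$

The first bound follows from the Schwarz inequality, and the second from $D\lesssim K^{1-z}$. Also,

$$\int d\Omega'\,\Omega'^2e^{-d\Omega'^{2/z}}D(\Omega',tK)\lesssim\min\big(tK,(tK)^{1-z}\big)\le(tK)^{1-2j},\qquad j=0,1 .\tag{C2}$$

Finally, $\sin^2\varphi\le1$ and $A^{2j}\lesssim(tK)^{2j}$. Use the first bound in (C1) for $K<1$ and the second for $K>1$. Then

$$c_j\lesssim\int_0^{1/2}dt\,\Big[\,t\int_0^1K^{3-z}dK+t^{1-z/2}\int_1^\infty K^{3-2z}dK\Big]<\infty .$$

At $z=2$ the last integral diverges logarithmically, in agreement with (18).
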